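\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm, amsmath, amsfonts, mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ia}{\mathsf{a}}
\newcommand{\ib}{\mathsf{b}}
\newcommand{\ic}{\mathsf{c}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cum}{cum}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
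\newtheorem{definition}[remark]{Definition}

\title[The uncover process for arbitrary graphs]{The uncover process for
arbitrary graphs: all scaling limits of the number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertices of a graph are revealed in uniformly random order, and each edge
appears together with its second endpoint. Hackl, Panholzer and Wagner found a
Gaussian limit process for the number of uncovered edges of a random labeled
tree, and Janson extended their theorem to graphs whose degrees satisfy certain
conditions. We treat every sequence of graphs in which the numbers of edges and
of non-edges tend to infinity. Three results are obtained. First, the normalized
process is always tight, and each of its limits consists of a jump part, a
Gaussian part and a series of squared Brownian bridges. We give necessary and
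sufficient conditions for convergence and for a Gaussian limit. Second, the
underlying approximation holds at a polynomial rate that is uniform over all
graphs. Third, we determine exactly which limits occur, both for trees and for
general graphs.
\end{abstract}

\maketitle

\section{Introduction}

Take a graph on $n$ vertices and reveal its vertices in uniformly random order.
After $j$ steps we see the subgraph induced by a random set of $j$ vertices. This
paper is about the number $K_j$ of edges of that subgraph, regarded as a process
in $j$, and about the scaling limits that this process can have.

Hackl, Panholzer and Wagner~\cite{HPW} studied the model as a vertex counterpart
of coalescent processes; paths had been treated earlier by Janson~\cite{J09}. For
a uniformly random labeled tree, \cite[Theorem~3]{HPW} states that
$n^{-1/2}(K_{\floor{nt}}-t^2n)$, linearly interpolated, converges to the centered
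Gaussian process with covariance $s^2(1-t)$ for $s\le t$. The most general
extension we know of is due to Janson~\cite[Section~3]{J23}. For graphs with $m$
edges, degrees $d_i$ and average degree $\bar d$, he assumes that there is a scale
$b_n=o(n)$ such that $m/b_n^2$ and $\sum_i(d_i-\bar d)^2/b_n^2$ converge and
$\max_i d_i=o(b_n)$. He proves that $b_n^{-1}(K_{\floor{nt}}-t^2m)$ then has a
Gaussian limit. He also shows by examples, one of them with a non-normal limit,
that the hypotheses cannot simply be omitted. They exclude graphs with vertices of
very large degree as well as dense graphs. Here we remove all of these hypotheses
and describe the limits that take the place of the Gaussian process.

More is known at a single time. There, $K_j$ is a doubly indexed permutation
statistic~\cite{BE}, and its asymptotic normality matters for graph-based
two-sample tests~\cite{ZC}; tightness of related change-point statistics on
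$[\varepsilon,1-\varepsilon]$ is shown under conditions on the graph
in~\cite{CC}. Normality criteria for edge counts under independent sampling or
coloring are given in~\cite{BDM17,BDM22}, and moment criteria with applications to
two-sample tests are the subject of the recent preprint~\cite{ABD}. We therefore
claim no priority for the fixed-time part of Corollary~\ref{cor:gauss} below.
Closest to our classification is the work of Bhattacharya, Das, Mukherjee and
Mukherjee~\cite{BDMM}. They found all limit laws of the random variable
$\sum_{ij\in E(G)}\eta_i\eta_j$ for centered i.i.d.\ $\eta_i$, namely sums of a
Gaussian, a chi-square series and a normal variance mixture. Our setting differs
in that we study a process, sample without replacement, and have a linear term
that interacts with the quadratic one. The linear term produces jumps, and it
also makes the variance mixture disappear.

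Several of our tools come from these papers and from older work. Random uncovering
times, and the associated linear and quadratic martingales, are used
in~\cite{J23}. Setting aside the vertices of large degree before a Lindeberg
replacement is the strategy of~\cite{BDMM}, and the replacement method for
multilinear forms is that of~\cite{Rotar,MOO}. Sums of a Brownian bridge and
compensated jumps are familiar from Kallenberg's theory of processes with
exchangeable increments~\cite{Kal}.

\subparagraph{Overview.} Section~\ref{sec:edges} contains the main result,
Theorem~\ref{thm:main}, which describes the limiting behavior for an arbitrary
sequence of graphs. It is derived from the quantitative approximation in
Theorem~\ref{thm:rate}. In Section~\ref{sec:sparse} we show that for sparse graphs
only the degrees matter (Theorem~\ref{thm:sparse}). We recover the theorems
of~\cite{HPW,J23} there and obtain discontinuous limits for two families of random
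trees. Finally, Theorem~\ref{thm:attain} in Section~\ref{sec:attain} identifies
the limits that actually occur.

\subparagraph{Notation.} Graphs are simple, and $[n]=\{1,\dots,n\}$. We write
$\abs{\cdot}$ for the Euclidean or $\ell^2$-norm, $\norm{\cdot}$ and
$\norm{\cdot}_F$ for the operator and Frobenius norms, and $J$ for the all-ones
matrix. The space $D=D[0,1]$ of c\`adl\`ag functions carries the Skorokhod metric
$d(f,g)=\inf_\varphi\max(\norm{\varphi-\mathrm{id}}_\infty,
\norm{f-g\circ\varphi}_\infty)$, where $\varphi$ ranges over the increasing
homeomorphisms of $[0,1]$; see~\cite{Bil}. Weak convergence is denoted by
$\xrightarrow{d}$. On $D$ it is metrized by
$\dBL(Y,Y')=\sup_F\abs{\E F(Y)-\E F(Y')}$, the supremum being over all
$1$-Lipschitz functions $F\colon D\to[-1,1]$. In a sequence $(G_n)$, the graph
$G_n$ has $n$ vertices and $n$ runs through an infinite set of integers. The index
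$n$ is often suppressed.

\section{The number of uncovered edges in an arbitrary graph}\label{sec:edges}

The right normalization can be read off from the graph.

\begin{definition}
Let $G$ be a graph on $[n]$, neither empty nor complete, with $m$ edges, density
$p=m/\binom n2$, adjacency matrix $A$, degrees $d_i$ and average degree
$\bar d=p(n-1)$. Put
\[
\sigma^2=\sum_{i=1}^n(d_i-\bar d)^2+m(1-p),\qquad
Z_G(t)=\frac1\sigma\biggl(K_{\floor{nt}}-p\binom{\floor{nt}}2\biggr),
\quad t\in[0,1].
\]
Let $x\in\R^n$ have entries $x_i=(d_i-\bar d)/\sigma$, and let
$S=(s_{ij})=(A-pJ+pI)/\sigma$. The \emph{invariants} of $G$ are the numbers
\[
\ia_k=\sum_i x_i^k,\qquad \ib_k=\tr S^k,\qquad \ic_k=x^\top S^{k-2}x
\qquad(k\ge3),
\]
together with $\ic_2=\abs{x}^2$.
\end{definition}

Some facts are immediate. We have $\E K_j=p\binom j2$, so $Z_G$ is centered. The
matrix $S$ has zero diagonal and row sums $x_i$, and
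\begin{equation}\label{eq:norm}
\sum_i x_i=0,\qquad \abs{x}^2+\tfrac12\norm{S}_F^2=1,\qquad \sigma^2\le n^3 .
\end{equation}
Passing to the complement of $G$ preserves $\sigma$ and changes the sign of $Z_G$.
If $m'$ is the number of non-edges, then $m(1-p)=mm'/(m+m')$ and
$\sigma^2\le4m^2+m$. Hence $\sigma\to\infty$ if and only if both $m\to\infty$ and
$m'\to\infty$. This will be our only assumption.

To describe the limits, let $U_1,U_2,\dots$ be uniform on $[0,1]$, let
$B_0,B_1,\dots$ be Brownian bridges and let $W$ be a Wiener process, all
independent. Set
\[
X_i(t)=\ind\{U_i\le t\}-t,\qquad V(t)=(1-t)^2\,W\bigl(t^2/(1-t)^2\bigr),
\qquad V(1)=0 .
\]
Thus $V$ is a continuous Gaussian process with covariance $s^2(1-t)^2$ for
$s\le t$.

\begin{definition}
A \emph{parameter} $\pi=(\theta,\beta,\lambda,\gamma)$ consists of real sequences
$(\theta_i)_{i\ge1}$, $(\beta_r)_{r\ge0}$, $(\lambda_r)_{r\ge1}$ and a number
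$\gamma\ge0$ with
$\abs\theta^2+\abs\beta^2+\frac12\abs\lambda^2+\gamma^2=1$. Its process is
\begin{equation}\label{eq:limit}
Z_\pi(t)=t\sum_{i\ge1}\theta_iX_i(t)+t\sum_{r\ge0}\beta_rB_r(t)
+\sum_{r\ge1}\frac{\lambda_r}2\bigl(B_r(t)^2-t(1-t)\bigr)+\gamma V(t),
\end{equation}
and its \emph{invariants} are
\[
\ia_k=\sum_{i\ge1}\theta_i^k,\qquad \ib_k=\sum_{r\ge1}\lambda_r^k,\qquad
\ic_k=\sum_{r\ge1}\beta_r^2\lambda_r^{k-2}\qquad(k\ge3),
\]
together with $\ic_2=\abs\theta^2+\abs\beta^2$.
\end{definition}

By Lemma~\ref{lem:max} below, the series in~\eqref{eq:limit} converge in mean
square with respect to the sup-norm, in any order of summation. Note that the
second and third series involve the same bridges.

\begin{theorem}\label{thm:main}
Let $(G_n)$ be any sequence of graphs with $\sigma\to\infty$.
\begin{enumerate}
\item[(i)] Every subsequence has a further subsequence along which, for some
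parameter $\pi$, we have $Z_{G_n}\xrightarrow{d}Z_\pi$ in $D$ and each invariant
of $G_n$ tends to the corresponding invariant of $\pi$.
\item[(ii)] For a parameter $\pi$, the following are equivalent:
\begin{enumerate}
\item[(a)] $Z_{G_n}\xrightarrow{d}Z_\pi$ in $D$;
\item[(b)] $Z_{G_n}(t)\xrightarrow{d}Z_\pi(t)$ for infinitely many $t\in(0,1)$;
\item[(c)] each invariant of $G_n$ tends to the corresponding invariant of $\pi$.
\end{enumerate}
\end{enumerate}
In particular, $Z_{G_n}$ converges in distribution if and only if all invariants
of $G_n$ converge.
\end{theorem}

\begin{remark}
The limit never degenerates, because
\begin{equation}\label{eq:var}
\V Z_\pi(t)=\ic_2\,t^3(1-t)+(1-\ic_2)\,t^2(1-t)^2>0\qquad(0<t<1).
\end{equation}
So $\sigma$ is, up to bounded factors, the only possible scale.
\end{remark}

Behind Theorem~\ref{thm:main} lies a statement about a single graph. Choose a set
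$H\subseteq[n]$ of vertices, and write $x=x_H+x'$, where $x_H$ is supported on $H$
and $x'$ on its complement. Let $v_1,\dots,v_n$ be orthonormal eigenvectors of
$S$, ordered by non-increasing absolute value of their eigenvalues
$\lambda_1,\dots,\lambda_n$. Define $\pi(G,H)$ by these $\lambda_r$ and
\[
\theta=x_H,\qquad \beta_r=\langle x',v_r\rangle\quad(1\le r\le n),\qquad
\beta_0=\gamma=0,
\]
with all sequences padded by zeros. This is a parameter by~\eqref{eq:norm}.

\begin{theorem}\label{thm:rate}
Suppose that $\sigma^{-1/2}\le\tau\le1$ and that $\abs{x_i}\le\tau$ for all
$i\notin H$. Then, with an absolute implied constant,
\[
\dBL\bigl(Z_G,Z_{\pi(G,H)}\bigr)
=\Oh\Bigl(\tau^{1/10}+\sqrt{\abs H/\sigma}\Bigr).
\]
In particular, for every graph with $\sigma\ge1$, the choice
$H=\{i:\abs{x_i}>\sigma^{-5/11}\}$ gives the bound $\Oh(\sigma^{-1/22})$.
\end{theorem}

We do not expect the exponents to be optimal. We prove Theorem~\ref{thm:rate}
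first and then pass to the limit in the family~\eqref{eq:limit}.

\subsection{Comparison with Brownian bridges}

All implied constants in this subsection are absolute. Let $\xi=(\xi_i)$ be a
sequence in which each $\xi_i$ is either $X_i$ or $B_i$. For a vector $x$ and a
symmetric matrix $S$ with zero diagonal, put
\[
L^\xi_x(t)=\sum_ix_i\xi_i(t),\qquad
Q^\xi_S(t)=\sum_{i<j}s_{ij}\xi_i(t)\xi_j(t),\qquad
Y^\xi_{x,S}(t)=tL^\xi_x(t)+Q^\xi_S(t),
\]
and let $\rho_i^2=\sum_js_{ij}^2$. We generate the random order by uncovering
vertex $i$ at time $U_i$, and we let $N(t)=\#\{i\le n:U_i\le t\}$.

The first lemma is the only place in this subsection where the structure of a
graph is used. Its second assertion says that a vertex may dominate the linear
form, but never the quadratic one.

\begin{lemma}\label{lem:graph}
For the vector $x$ and the matrix $S$ of a graph $G$, we have
\[
\frac1\sigma\biggl(K_{N(t)}-p\binom{N(t)}2\biggr)=Y^X_{x,S}(t)
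\qquad\text{and}\qquad \max_i\rho_i^2\le\frac2\sigma .
\]
\end{lemma}
\begin{proof}
The left-hand side of the identity is $\sum_{i<j}s_{ij}(X_i(t)+t)(X_j(t)+t)$.
Expand, and use that the row sums of $S$ are the $x_i$, which add up to zero.

For the bound, put $y=(n-1)p(1-p)$. Then
\[
\sigma^2\rho_i^2=d_i(1-p)^2+(n-1-d_i)p^2=(1-2p)(d_i-\bar d)+y .
\]
The first term on the right is at most $\sigma$. Since $y\le n/4$, we have
$\sigma^2\ge m(1-p)=ny/2\ge2y^2$, and so $y\le\sigma$ as well.
\end{proof}

\begin{lemma}\label{lem:max}
Let $\Xi_\lambda(t)=\frac12\sum_r\lambda_r(B_r(t)^2-t(1-t))$. For finitely
supported $x$, $S$ and $\lambda$,
\[
\E\norm{L^\xi_x}_\infty^2\le8\abs x^2,\qquad
\E\norm{Q^\xi_S}_\infty^2\le4\norm S_F^2,\qquad
\E\norm{\Xi_\lambda}_\infty^2\le4\abs\lambda^2 .
\]
\end{lemma}
\begin{proof}
Both $X_i$ and $B_i$ are centered with covariance $s(1-t)$ for $s\le t$. The
processes $X_i(t)/(1-t)=1-\ind\{U_i>t\}/(1-t)$ and $B_i(t)/(1-t)$ are martingales
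on $[0,1)$, the latter being a Wiener process at time $t/(1-t)$. By independence,
\begin{equation}\label{eq:mart}
\frac{L^\xi_x(t)}{1-t},\qquad\frac{Q^\xi_S(t)}{(1-t)^2},\qquad
\frac{\Xi_\lambda(t)}{(1-t)^2}
\end{equation}
are martingales. Their second moments at $t=\frac12$ are $\abs x^2$,
$\frac12\norm S_F^2$ and $\frac12\abs\lambda^2$. Doob's $L^2$-inequality bounds
the suprema over $[0,\frac12]$. The interval $[\frac12,1]$ contributes the same
amount, because the reversed process $t\mapsto-\xi_i((1-t)-)$ has the same law as
$\xi_i$.
\end{proof}

Call $(x,S)$ \emph{$\tau$-spread}, where $0<\tau\le1$, if $\abs x\le1$,
$\norm S_F^2\le2$, and $\abs{x_i}\le\tau$ and $\rho_i^2\le2\tau^2$ for all $i$.
For such pairs, the process is almost determined by its values on a grid.

\begin{lemma}\label{lem:grid}
Let $(x,S)$ be $\tau$-spread, let $Y=Y^\xi_{x,S}$, and let $M\ge2$ be even. Then
\[
\E\sup_{t\in[0,1]}\abs[\big]{Y(t)-Y(\floor{Mt}/M)}
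=\Oh\bigl((M^{-1}+\tau^2)^{1/4}\bigr).
\]
\end{lemma}
\begin{proof}
If $\eta_i$ are independent and centered with $\E\eta_i^2\le a$ and
$\E\eta_i^4\le b$, then expanding the fourth power gives
\begin{equation}\label{eq:fourth}
\E\Bigl(\sum_iy_i\eta_i\Bigr)^4\le3a^2\abs y^4+b\sum_iy_i^4 .
\end{equation}
We claim that, for $P=L^\xi_x$ and for $P=Q^\xi_S$,
\begin{equation}\label{eq:incr}
\E\bigl(P(s+h)-P(s)\bigr)^4=\Oh(h^2+h\tau^2)\qquad(0\le s\le s+h\le1).
\end{equation}
Put $\delta_i=\xi_i(s+h)-\xi_i(s)$ and $\mu_i=\frac12(\xi_i(s+h)+\xi_i(s))$. These
are centered, with $\E\delta_i^2\le h$, $\E\delta_i^4\le3h$ and
$\E\mu_i^2,\E\mu_i^4\le1$. For the linear form, \eqref{eq:incr} follows directly
from~\eqref{eq:fourth}.

The increment of the quadratic form is $\sum_{i\ne j}s_{ij}\delta_i\mu_j$. As in
the standard decoupling argument, this is four times the average, over all
$I\subseteq[n]$, of
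\[
\sum_{i\in I}y_i\delta_i,\qquad\text{where }y_i=\sum_{j\notin I}s_{ij}\mu_j .
\]
By Jensen's inequality it suffices to consider a fixed $I$. We have
$\E y_i^4\le4\rho_i^4$ by~\eqref{eq:fourth}, and the $y_i$ are independent of
$(\delta_i)_{i\in I}$. Applying~\eqref{eq:fourth} conditionally on the $y_i$, and
then the Cauchy--Schwarz inequality, we get
\[
\E\Bigl(\sum_{i\in I}y_i\delta_i\Bigr)^4
\le12h^2\Bigl(\sum_i\rho_i^2\Bigr)^2+12h\sum_i\rho_i^4\le48(h^2+h\tau^2).
\]
This proves~\eqref{eq:incr}. In particular, $\E P(s)^4=\Oh(1)$.

Now let $h=1/M$ and let $[s,s+h]\subseteq[0,\frac12]$ be a grid interval. On
$[0,\frac12]$, the factors $(1-t)^{\pm1}$ and $(1-t)^{\pm2}$ are bounded and
Lipschitz. Hence~\eqref{eq:incr} also holds for the martingale in~\eqref{eq:mart}
that corresponds to $P$. We apply Doob's $L^4$-inequality to this martingale and
convert back to $P$. It follows that the oscillation of $P$ on $[s,s+h]$ has
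fourth moment $\Oh(h^2+h\tau^2)$. Time reversal gives the same bound for the grid
intervals in $[\frac12,1]$. Summing over the $M$ intervals shows that the largest
oscillation has fourth moment $\Oh(h+\tau^2)$. Finally, the factor $t$ in front of
$L^\xi_x$ adds at most $h\norm{L^\xi_x}_\infty$, which has expectation $\Oh(h)$.
\end{proof}

On the grid we can exchange the $X_i$ for the $B_i$.

\begin{lemma}\label{lem:swap}
Let $(x,S)$ be $\tau$-spread, and let $F\colon D\to[-1,1]$ be measurable and
$1$-Lipschitz with respect to the sup-norm. Then
$\abs{\E F(Y^X_{x,S})-\E F(Y^B_{x,S})}=\Oh(\tau^{1/10})$.
\end{lemma}
\begin{proof}
Take $M=2\ceil{\tau^{-2/5}}$ and $\varepsilon=\tau^{1/8}$. By
Lemma~\ref{lem:grid}, we may replace both processes by their step approximations
at a cost of $\Oh(\tau^{1/10})$. Then $F$ becomes a function $f$ of the values at
$t_a=a/M$, $0<a<M$, and $f$ is $1$-Lipschitz for the maximum norm. Let
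$f_\varepsilon(z)=\E f(z+\varepsilon g)$, where $g$ is a standard Gaussian vector.
Then
\[
\norm{f-f_\varepsilon}_\infty\le\varepsilon\,\E\max_a\abs{g_a}
=\Oh\bigl(\varepsilon\sqrt{\log M}\bigr)=\Oh(\tau^{1/10}).
\]
Putting one derivative on $f$ and two on the Gaussian density, we find for the
third derivative in direction $y$ that
\[
\abs{\partial_y^3f_\varepsilon}
\le\abs y\,\varepsilon^{-2}\,\E\abs[\big]{\langle g,y\rangle^2-\abs y^2}
\le2\varepsilon^{-2}\abs y^3 .
\]

Replace $X_i$ by $B_i$ for $i=1,\dots,n$ in turn. In step $i$, the vector of grid
values has the form $z+y$, where
\[
y_a=\xi_i(t_a)\,\Gamma_a,\qquad\Gamma_a=t_ax_i+\sum_{j\ne i}s_{ij}\xi_j(t_a),
\]
and $(z,\Gamma)$ does not involve $\xi_i$. Expand $f_\varepsilon(z+y)$ around $z$.
The terms of order at most two have the same expectation for $\xi_i=X_i$ and for
$\xi_i=B_i$, since these processes have the same mean and covariance. In both
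cases the remainder has expectation $\Oh(\varepsilon^{-2}\E\abs y^3)$, and
by~\eqref{eq:fourth},
\[
\E\abs y^3\le M^{1/2}\sum_a\E\abs{\xi_i(t_a)}^3\,\E\abs{\Gamma_a}^3
=\Oh\bigl(M^{3/2}(\abs{x_i}^3+\rho_i^3)\bigr).
\]
Since $\sum_i(\abs{x_i}^3+\rho_i^3)=\Oh(\tau)$, the total error of the $n$ steps
is $\Oh(\varepsilon^{-2}M^{3/2}\tau)=\Oh(\tau^{3/20})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We first change time. Let $U_{(j)}$ be the order statistics of $U_1,\dots,U_n$.
Let $\varphi$ be the piecewise linear homeomorphism of $[0,1]$ with
$\varphi(j/n)=U_{(j)}$ for $0<j<n$. By Lemma~\ref{lem:graph}, $Z_G$ and
$Y^X_{x,S}\circ\varphi$ agree outside $[1-\frac1n,1)$. On that interval, $Z_G$
equals $-x_v$, where $v$ is the last vertex, and $Y^X_{x,S}\circ\varphi$ equals
$-x_v$ or $0$. We have $\E\abs{x_v}\le n^{-1/2}$. Moreover,
$\norm{\varphi-\mathrm{id}}_\infty\le\sup_t\abs{N(t)/n-t}$, which has expectation
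$\Oh(n^{-1/2})$ by Lemma~\ref{lem:max}. As
$n^{-1/2}\le\sigma^{-1/3}\le\tau^{1/10}$, we conclude that
$\dBL(Z_G,Y^X_{x,S})=\Oh(\tau^{1/10})$.

Next, let $S'$ be $S$ with the rows and columns in $H$ replaced by zeros. By
Lemma~\ref{lem:graph}, $\norm{S-S'}_F^2\le4\abs H/\sigma$, and $(x',S')$ is
$\tau$-spread. Consider the chain
\[
Y^X_{x,S},\qquad tL^X_{x_H}+Y^X_{x',S'},\qquad tL^X_{x_H}+Y^B_{x',S'},\qquad
tL^X_{x_H}+Y^B_{x',S}.
\]
The first and the last step each cost $\Oh(\sqrt{\abs H/\sigma})$ in $\dBL$, by
Lemma~\ref{lem:max}. For the middle step, note that $Y^X_{x',S'}$ is independent
of $(U_i)_{i\in H}$. We condition on these variables and apply
Lemma~\ref{lem:swap}, which gives the cost $\Oh(\tau^{1/10})$.

Finally, let $B=(B_1,\dots,B_n)$. The processes
$\tilde B_r=\langle v_r,B\rangle$ are again independent Brownian bridges. Since
$\sum_r\lambda_r=\tr S=0$,
\[
Y^B_{x',S}(t)=t\sum_r\beta_r\tilde B_r(t)
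+\sum_r\frac{\lambda_r}2\bigl(\tilde B_r(t)^2-t(1-t)\bigr).
\]
So the last process in the chain has the law of $Z_{\pi(G,H)}$. For the final
assertion, take $\tau=\sigma^{-5/11}$ and note that $\abs H\le\tau^{-2}$.
\end{proof}

\subsection{Passing to the limit}

Two more facts are needed: many small eigenvalues produce the process $V$, and the
invariants identify the limit. Both rest on the following computation. If $g$ is
standard normal, then $ag+\frac b2(g^2-1)$ has cumulant generating function
$-\frac{bz}2-\frac12\log(1-bz)+\frac{a^2z^2}{2(1-bz)}$. Its cumulants are
therefore
\begin{equation}\label{eq:cumgauss}
\cum_k=\frac{k!}2\,a^2b^{k-2}+\frac{(k-1)!}2\,b^k\qquad(k\ge2).
\end{equation}

\begin{lemma}\label{lem:tail}
Let $\beta^{(n)}$ and $\lambda^{(n)}$ be finite sequences, indexed by $r\ge1$,
with $\abs{\beta^{(n)}}\to\beta_0$, $\frac12\abs{\lambda^{(n)}}^2\to\gamma^2$ and
$\max_r\abs{\lambda_r^{(n)}}\to0$. Then
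$Y_n=tL^B_{\beta^{(n)}}+\Xi_{\lambda^{(n)}}$ converges in distribution in $C[0,1]$
to $\beta_0tB_0+\gamma V$.
\end{lemma}
\begin{proof}
For $s\le t$,
\[
\Cov(Y_n(s),Y_n(t))=\abs{\beta^{(n)}}^2s^2t(1-t)
+\tfrac12\abs{\lambda^{(n)}}^2s^2(1-t)^2,
\]
which tends to the covariance of the claimed limit. It also shows that
$\E(Y_n(t)-Y_n(s))^2=\Oh(t-s)$. A polynomial $P$ of degree at most two in Gaussian
variables satisfies $\E P^4\le81(\E P^2)^2$ by
hypercontractivity~\cite[Chapter~5]{J97}. Hence Kolmogorov's criterion gives
tightness.

Consider a finite linear combination $\sum_au_aY_n(t_a)$. Write $(B_r(t_a))_a$ as
a fixed linear image of a standard Gaussian vector, in a basis that diagonalizes
the form $\sum_au_aB_r(t_a)^2$. The linear combination becomes
$\sum_j(a_jg_j+\frac{b_j}2(g_j^2-1))$ with independent standard normal $g_j$. Here
$\sum_j(a_j^2+b_j^2)$ is bounded, and
$\max_j\abs{b_j}=\Oh(\max_r\abs{\lambda_r^{(n)}})\to0$. By~\eqref{eq:cumgauss},
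all cumulants of order at least three tend to zero. Thus the finite-dimensional
distributions are asymptotically Gaussian.
\end{proof}

\begin{lemma}\label{lem:unique}
If $Z_\pi(t)$ and $Z_{\pi'}(t)$ have the same law for infinitely many
$t\in(0,1)$, then $\pi$ and $\pi'$ have the same invariants. The invariants
determine $\gamma$, the nonzero entries of $\theta$ and of $\lambda$ up to order,
and the law of $Z_\pi$.
\end{lemma}
\begin{proof}
At a fixed time, $Z_\pi(t)$ is a sum of independent terms, one for each $U_i$, one
for each $B_r$ and one for $V$. Their cumulant generating functions are uniformly
summable in a complex neighborhood of $0$. Let $q_k(t)$ be the $k$th cumulant of a
Bernoulli variable with mean $t$. By~\eqref{eq:cumgauss}, for $k\ge3$,
\[
\cum_kZ_\pi(t)=\ia_k\,t^kq_k(t)+\frac{k!}2\,\ic_k\,t^{k+1}(1-t)^{k-1}
+\frac{(k-1)!}2\,\ib_k\,t^k(1-t)^k .
\]
The polynomial $q_k$ satisfies $q_k(t)=t+\Oh(t^2)$ as $t\to0$, and
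$q_k(1-t)=(-1)^kq_k(t)$. So the three polynomials on the right vanish at $t=1$ to
the distinct orders $1$, $k-1$ and $k$, and they are linearly independent.
Together with~\eqref{eq:var}, this proves the first assertion.

A finite measure with compact support is determined by its moments. Applied to
$\sum_i\theta_i^4\delta_{\theta_i}$ and $\sum_r\lambda_r^4\delta_{\lambda_r}$,
this recovers the nonzero $\theta_i$ and $\lambda_r$ with multiplicities. It also
recovers $\nu=\beta_0^2\delta_0+\sum_{r\ge1}\beta_r^2\delta_{\lambda_r}$, whose
moments are $\ic_2-\abs\theta^2,\ic_3,\ic_4,\dots$. The normalization then gives
$\gamma$.

It remains to see that the law of $Z_\pi$ depends on $\beta$ only through $\nu$.
For $\ell\ne0$, an orthogonal transformation of the finitely many bridges with
$\lambda_r=\ell$ preserves the sum of their squares. It can be chosen to turn
their contribution to $\sum_r\beta_rB_r$ into $\nu(\{\ell\})^{1/2}$ times one of
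them. The remaining bridges occur only linearly, and they add up to
$\nu(\{0\})^{1/2}$ times a Brownian bridge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Label the vertices so that $\abs{x_1}\ge\abs{x_2}\ge\cdots$. Then
$\abs{x_i}\le i^{-1/2}$, and similarly $\abs{\lambda_r^{(n)}}\le(2/r)^{1/2}$ for
the eigenvalues of $S$. Pass to a subsequence along which $x_i\to\theta_i$ for
each $i$ and $\abs x^2\to c$. Choose integers $R_n\to\infty$ so slowly that
$R_n\le n$, $R_n=o(\sigma)$ and $\sum_{i\le R_n}(x_i-\theta_i)^2\to0$. Let
$H=[R_n]$, and write $\pi_n=\pi(G_n,H)=(\theta^{(n)},\beta^{(n)},\lambda^{(n)},0)$.
Then $\theta^{(n)}\to\theta$ in $\ell^2$, and Theorem~\ref{thm:rate} with
$\tau=R_n^{-1/2}$ gives $\dBL(Z_{G_n},Z_{\pi_n})\to0$.

Pass to a further subsequence along which $\beta_r^{(n)}\to\beta_r$ and
$\lambda_r^{(n)}\to\lambda_r$ for each $r\ge1$. Choose $R_n'\to\infty$ so slowly
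that the truncations of $\beta^{(n)}$ and $\lambda^{(n)}$ to $r\le R_n'$ converge
in $\ell^2$. For the remaining indices,
$\max_{r>R_n'}\abs{\lambda_r^{(n)}}\to0$ and
\begin{align*}
\sum_{r>R_n'}(\beta_r^{(n)})^2&\to c-\abs\theta^2-\sum_{r\ge1}\beta_r^2
\eqqcolon\beta_0^2,\\
\frac12\sum_{r>R_n'}(\lambda_r^{(n)})^2&\to1-c-\frac12\abs\lambda^2
\eqqcolon\gamma^2 .
\end{align*}
This defines a parameter $\pi$. Split $Z_{\pi_n}$ into two independent parts: the
terms with $r>R_n'$, and all other terms. By Lemma~\ref{lem:tail}, the first part
converges in distribution to $\beta_0tB_0+\gamma V$. By Lemma~\ref{lem:max}, the
second converges, in mean square for the sup-norm, to the other terms
of~\eqref{eq:limit}. Addition is continuous on $C[0,1]\times D$. Hence $Z_{\pi_n}$,
and with it $Z_{G_n}$, converges to $Z_\pi$.

As for the invariants, $\ic_2(G_n)\to c=\ic_2(\pi)$. For $k\ge3$, the bounds on
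$\abs{x_i}$ and $\abs{\lambda_r^{(n)}}$ give $\ia_k(G_n)\to\ia_k(\pi)$ and
$\ib_k(G_n)\to\ib_k(\pi)$ by dominated convergence. By Lemma~\ref{lem:graph},
$\abs{Sx_H}^2\le\sum_{i\in H}\rho_i^2\le2R_n/\sigma\to0$. Since
$\norm S\le\sqrt2$, it follows that
\[
\ic_k(G_n)=x'^\top S^{k-2}x'+o(1)
=\sum_r(\beta_r^{(n)})^2(\lambda_r^{(n)})^{k-2}+o(1)\to\ic_k(\pi).
\]

(ii) The process $Z_\pi$ is almost surely continuous at each fixed time, so (a)
implies (b). Under (b), every parameter $\pi'$ that arises in (i) has the
invariants of $\pi$ by Lemma~\ref{lem:unique}, which gives (c). Under (c), every
such $\pi'$ again has the invariants of $\pi$. Then $Z_{\pi'}$ has the law of
$Z_\pi$ by the same lemma, which gives (a).
\end{proof}

We can now say exactly when the Gaussian behavior found in~\cite{HPW,J23}
persists.

\begin{corollary}\label{cor:gauss}
If $\sigma\to\infty$, the following are equivalent:
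\begin{enumerate}
\item[(a)] every subsequential limit of $Z_{G_n}$ is a Gaussian process;
\item[(b)] for some $t\in(0,1)$, an affine normalization of $K_{\floor{nt}}$
converges to the standard normal distribution;
\item[(c)] $\max_i\abs{d_i-\bar d}=o(\sigma)$ and $\norm{A-pJ}=o(\sigma)$.
\end{enumerate}
In this case the subsequential limits are $\sqrt{1-\gamma^2}\,tB_0+\gamma V$,
where $\gamma^2$ is a limit point of $m(1-p)/\sigma^2$.
\end{corollary}
\begin{proof}
By~\eqref{eq:norm}, condition (c) is equivalent to $\ia_4+\ib_4\to0$. By
Theorem~\ref{thm:main}, this means that $\theta=\lambda=0$ for all subsequential
limits. So (c) implies (a) and the last assertion. In view of~\eqref{eq:var}, (a)
implies (b). Under (b), the convergence of types theorem shows that $Z_\pi(t)$ is
normal for every subsequential limit. Cram\'er's theorem says that independent
summands of a normal variable are normal or constant~\cite[XV.8]{Fel}. The term
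belonging to $U_i$ takes exactly two values if $\theta_i\ne0$. The term belonging
to $B_r$ is nonconstant and bounded on one side if $\lambda_r\ne0$. Thus
$\theta=\lambda=0$.
\end{proof}

\section{Sparse graphs and trees}\label{sec:sparse}

When the density tends to zero, the spectrum plays no role. Let
$\Delta_1\ge\Delta_2\ge\cdots$ be the degrees in non-increasing order.

\begin{theorem}\label{thm:sparse}
Suppose that $m\to\infty$ and $p\to0$. Then $Z_{G_n}$ converges in distribution if
and only if the limits $\gamma^2=\lim m/\sigma^2$ and
$\theta_i=\lim\Delta_i/\sigma$ $(i\ge1)$ exist. The limiting process is
\begin{equation}\label{eq:sparse}
t\sum_{i\ge1}\theta_i\bigl(\ind\{U_i\le t\}-t\bigr)+\beta_0\,tB_0(t)+\gamma V(t),
\qquad\beta_0^2=1-\gamma^2-\abs\theta^2 .
\end{equation}
\end{theorem}
\begin{proof}
For $p\le\frac12$ we have $m\le2\sigma^2$, so $\bar d^2\le2pm\le4p\sigma^2$ and
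$\Delta_1\le\bar d+\sigma\le3\sigma$. By the Cauchy--Schwarz inequality, the $i$th
row sum of $A^2$ is
\[
\sum_{j\sim i}d_j\le d_i\bar d+\sqrt{d_i}\,\sigma
\le6\sqrt p\,\sigma^2+\sqrt3\,\sigma^{3/2}.
\]
The largest row sum bounds $\norm{A^2}=\norm A^2$. Hence
$\norm S\le(\norm A+\bar d)/\sigma\to0$, and so $\ib_k,\ic_k\to0$ for $k\ge3$.

Consider a subsequence along which $\gamma$ and all $\theta_i$ exist. There
$\ic_2\to1-\gamma^2$. Since $x_i=d_i/\sigma+o(1)$ uniformly in $i$, we also have
$\abs\theta^2\le1-\gamma^2$ and $\ia_k\to\sum_i\theta_i^k$ for $k\ge3$.
Theorem~\ref{thm:main} gives convergence to~\eqref{eq:sparse} along this
subsequence. Every subsequence contains one of this kind, and different pairs
$(\theta,\gamma)$ give different laws by Lemma~\ref{lem:unique}. Both implications
follow.
\end{proof}

Janson's theorem, as quoted in the introduction, corresponds to $\theta=0$.
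Random graphs, uncovered in an independent random order, are handled by
conditioning. Suppose that $p\to0$ and that, for some deterministic
$b_n\to\infty$,
\begin{equation}\label{eq:random}
\frac m{b_n^2}\to\gamma^2,\qquad
\frac1{b_n^2}\sum_i(d_i-\bar d)^2\to\alpha,\qquad
\frac{\Delta_i}{b_n}\to\theta_i
\end{equation}
in probability. The limits may be random, with $\gamma^2+\alpha>0$ almost surely.
Applying Theorem~\ref{thm:sparse} along almost surely convergent subsequences
shows that $(\sigma/b_n)Z_{G_n}$ converges to the process in~\eqref{eq:sparse},
now with $\beta_0^2=\alpha-\abs\theta^2$. The coefficients are independent of the
$U_i$, $B_0$ and $V$.

We apply this to two models of random trees. For a tree,
$\E K_j=j(j-1)/n$. The first model is that of~\cite{CP}, and it contains the
uniform labeled tree.

\begin{corollary}\label{cor:prufer}
Let $T_n$ be the tree whose Pr\"ufer code consists of independent letters with
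distribution $q_1\ge\dots\ge q_n$. Suppose that $n\sum_iq_i^2\to\alpha<\infty$ and
$\sqrt n\,q_i\to\theta_i$ for each $i$. Then, in $D$,
\[
\frac{K_{\floor{nt}}-t^2n}{\sqrt n}\xrightarrow{d}
t\sum_{i\ge1}\theta_iX_i(t)+\sqrt{\alpha-\abs\theta^2}\;tB_0(t)+V(t).
\]
\end{corollary}
\begin{proof}
We have $d_i=1+N_i$, where $N_i$ counts the letter $i$ among the $n-2$ letters.
Thus $\sum_i(d_i-\bar d)^2=\sum_iN_i(N_i-1)+\Oh(1)$. The last sum counts ordered
pairs of equal letters. Its mean is $(\alpha+o(1))n$, and its variance is
$\Oh(n^2\sum_iq_i^2+n^3\sum_iq_i^3)=\Oh(n^{3/2})$. Moreover,
$\sum_i\E(N_i-\E N_i)^4=\Oh(n)$, so $n^{-1/2}\max_i\abs{N_i-\E N_i}\to0$ in
probability. Hence~\eqref{eq:random} holds with $b_n=\sqrt n$ and $\gamma=1$.
\end{proof}

For $q_i=1/n$ we get $tB_0+V$, with covariance
$s^2t(1-t)+s^2(1-t)^2=s^2(1-t)$. This is~\cite[Theorem~3]{HPW}; linear
interpolation makes no difference, as the limit is continuous. In the second model
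the Gaussian part vanishes altogether.

\begin{corollary}\label{cor:pa}
Let $-1<\delta<0$ and $\chi=1/(2+\delta)$. Grow a tree from a single edge by
attaching each new vertex to an old vertex $i$ with probability proportional to
$d_i+\delta$. Let $\zeta_i=\lim n^{-\chi}d_i$ for the $i$th oldest vertex. If the
tree on $n$ vertices is uncovered in uniformly random order, then
\[
n^{-\chi}\bigl(K_{\floor{nt}}-t^2n\bigr)\xrightarrow{d}
t\sum_{i\ge1}\zeta_iX_i(t)
\]
in $D$, where $(\zeta_i)$ is independent of $(U_i)$.
\end{corollary}
\begin{proof}
The limits $\zeta_i$ exist and are positive almost surely~\cite{Mori}. Put
$y_i=d_i+\delta$ and $w_n=(2+\delta)n-2$. In the step from $n$ to $n+1$, the
conditional expectations of $y_i$ and $y_i(y_i+1)$ are multiplied by $1+1/w_n$ and
$1+2/w_n$, respectively. It follows that $\E d_i^2=\Oh((n/i)^{2\chi})$ uniformly
in $i\le n$. It also follows that $y_i$, suitably normalized, is an $L^2$-bounded
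martingale, so $n^{-\chi}d_i\to\zeta_i$ in $L^2$. Since $2\chi>1$, dominated
convergence gives $\E\sum_i(n^{-\chi}d_i-\zeta_i)^2\to0$.
Hence~\eqref{eq:random} holds with $b_n=n^\chi$, $\gamma=0$, $\alpha=\abs\zeta^2$,
and $\theta$ the non-increasing rearrangement of $\zeta$.
\end{proof}

\section{The attainable limits}\label{sec:attain}

It remains to decide which parameters occur. A \emph{graphon} is a symmetric
measurable function $\cW\colon[0,1]^2\to[0,1]$. It is \emph{$p$-regular} if
$\int_0^1\cW(u,v)\,dv=p$ for almost all $u$. In that case we write $T$ for the
integral operator on $L^2[0,1]$ with kernel $\cW-p$.

\begin{theorem}\label{thm:attain}
The process $Z_\pi$ is the limit of $Z_{G_n}$ for some sequence of graphs with
$\sigma\to\infty$ if and only if at least one of the following conditions holds.
\begin{enumerate}
\item[(S)] We have $\lambda=0$, and all nonzero $\theta_i$ have the same sign.
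\item[(D)] There are $p\in(0,1)$, $\kappa>0$ and a $p$-regular graphon such that
the nonzero $\kappa\lambda_r$ are the nonzero eigenvalues of $T$, with
multiplicities, and
\[
-p\le\kappa\theta_i\le1-p\quad(i\ge1),\qquad
\kappa^2\bigl(\gamma^2+\tfrac12\abs\lambda^2\bigr)=\tfrac12p(1-p).
\]
\end{enumerate}
It is the limit for a sequence of trees if and only if $\lambda=0$ and all
$\theta_i\ge0$.
\end{theorem}

The main work is a construction of dense graphs in which the spectrum and the
small deviations of the degrees are prescribed simultaneously. We use that, for
symmetric matrices $P,P'$ and $k\ge3$,
\begin{equation}\label{eq:trace}
\abs{\tr P^k-\tr P'^k}\le k\,\norm{P-P'}\max(\norm P_F,\norm{P'}_F)^{k-1},
\end{equation}
which follows by telescoping. The same bound holds for self-adjoint
Hilbert--Schmidt operators.

\begin{lemma}\label{lem:construct}
Let $0<p<1$, let $\cW$ be a $p$-regular graphon, let $f\in L^2[0,1]$ have mean
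zero, and let $\eta\in\ell^2$ have entries in $[-p,1-p]$. There are graphs $G_n$
whose densities tend to $p$ and for which
$(\sigma/n)^2\ic_2\to\abs\eta^2+\langle f,f\rangle$ and, for $k\ge3$,
\[
\Bigl(\frac\sigma n\Bigr)^k\ia_k\to\sum_i\eta_i^k,\qquad
\Bigl(\frac\sigma n\Bigr)^k\ib_k\to\tr T^k,\qquad
\Bigl(\frac\sigma n\Bigr)^k\ic_k\to\langle f,T^{k-2}f\rangle .
\]
\end{lemma}
\begin{proof}
The required limits are continuous in $(\cW,f,\eta)\in L^2\times L^2\times\ell^2$.
By a diagonal argument, it suffices to treat a dense set of triples. We truncate
$\eta$, average $\cW$ and $f$ over a fine equipartition, and replace $\cW$ by
$(1-\varepsilon)\cW+\varepsilon p$. So we may assume that $\eta$ has $R<\infty$
entries, that $\cW$ and $f$ are step functions with equal steps, and that
$0<\cW<1$.

Let $N$ be a large multiple of the number of steps. For $a,b\in[N]$, let
$\cW_{ab}$ and $f_a$ be the values on the corresponding cells of side $1/N$. Take
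$n=N^3$ vertices, divided into $N$ blocks of size $q=N^2$, and identify each block
with $\Z/q\Z$. Put
\[
k_{ab}=2\floor[\Big]{\frac q2\Bigl(\cW_{ab}+\frac{f_a+f_b}{\sqrt n}\Bigr)},
\]
which lies in $[0,q)$ for large $N$. Inside block $a$, join $u$ to
$u\pm1,\dots,u\pm k_{aa}/2$. For $a<b$, join $u$ in block $a$ to $v$ in block $b$
if $u-v+\omega_{ab}\in\{1,\dots,k_{ab}\}$ modulo $q$, where the shifts
$\omega_{ab}$ are independent and uniform. Whatever the shifts, every vertex in
block $a$ has degree
\begin{equation}\label{eq:degrees}
\sum_bk_{ab}=pn+\sqrt n\,f_a+\Oh(N).
\end{equation}
Here we used that $\cW$ is regular and that $f$ has mean zero.

Expand $\E\tr(A-\E A)^4$ as a sum over quadruples of vertices. By independence,
quadruples in four different blocks contribute zero. There are at most $6n^4/N$
other quadruples, and each contributes at most $1$. We may therefore fix the shifts
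so that $\norm{A-\E A}\le(6/N)^{1/4}n$. Let $\hat T$ be the $n\times n$ matrix
with entry $\cW_{ab}-p$ for vertices in blocks $a$ and $b$. Let $\hat f\in\R^n$
have entry $f_a$ on block $a$. The entries of $\E A-pJ-\hat T$ are uniformly
$o(1)$ outside the diagonal blocks and bounded inside them. Hence
$\norm{A-pJ-\hat T}=o(n)$.

Now add $R$ new vertices, and join the $i$th of them to $\floor{(p+\eta_i)n}$ old
vertices. This changes the old degrees by at most $R$, and the new rows and columns
have operator norm $\Oh(\sqrt n)$. The density of the resulting graph tends to $p$,
and by~\eqref{eq:degrees},
\[
\abs[\big]{\sigma x-(\sqrt n\,\hat f,\;n\eta)}=\Oh(N\sqrt n)=o(n),\qquad
\norm[\bigg]{\sigma S-\begin{pmatrix}\hat T&0\\0&0\end{pmatrix}}=o(n).
\]
We have $\abs{\hat f}^2=n\langle f,f\rangle$, $\tr\hat T^k=n^k\tr T^k$ and
$\hat f^\top\hat T^{k-2}\hat f=n^{k-1}\langle f,T^{k-2}f\rangle$. Also,
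$\sum_u\abs{\sqrt n\,\hat f_u}^k=\Oh(n^{1+k/2})=o(n^k)$ for $k\ge3$. Together
with~\eqref{eq:trace}, this gives all the stated limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attain}]
We begin with necessity. Suppose that $Z_{G_n}\xrightarrow{d}Z_\pi$. Pass to a
subsequence along which the densities tend to some $p\in[0,1]$ and
$\sigma/n\to\kappa\in[0,\infty]$. If $p\in\{0,1\}$, apply
Theorem~\ref{thm:sparse} to the graphs or to their complements. With
Lemma~\ref{lem:unique}, this gives (S), and it gives $\theta_i\ge0$ for trees. If
$\kappa=\infty$, then $\max_i\abs{x_i}$ and $\norm S$ are at most $n/\sigma\to0$.
So $\theta=\lambda=0$, and (S) holds again.

In the remaining case, $0<p<1$ and $\kappa<\infty$, and $\kappa>0$ because
$\sigma^2\ge m(1-p)$ is of order $n^2$. By the theorem of Lov\'asz and
Szegedy~\cite{LS}, there is a further subsequence along which the homomorphism
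density of every fixed graph in $G_n$ tends to its density in some graphon $\cW$.
The densities of paths with one and two edges give
\[
\int_0^1\Bigl(\int_0^1\cW(u,v)\,dv-p\Bigr)^2du
=\lim n^{-3}\sum_i(d_i-\bar d)^2=0,
\]
so $\cW$ is $p$-regular. For $k\ge3$, the quantity $n^{-k}\tr(A-pJ)^k$ is a linear
combination of densities of subgraphs of the $k$-cycle, and it tends to $\tr T^k$.
By~\eqref{eq:trace} and Theorem~\ref{thm:main}, $\kappa^k\ib_k(\pi)=\tr T^k$ for
all $k\ge3$. This identifies the nonzero eigenvalues, as in
Lemma~\ref{lem:unique}. By the proof of Theorem~\ref{thm:main}, each nonzero
$\kappa\theta_i$ is a limit of numbers $(d_j-\bar d)/n$, so it lies in $[-p,1-p]$.
Finally, $\gamma^2+\frac12\abs\lambda^2=1-\ic_2(\pi)=p(1-p)/(2\kappa^2)$. Thus (D)
holds.

For sufficiency, assume first (S). By taking complements and reordering, we may
assume that $\theta_1\ge\theta_2\ge\dots\ge0$. Let $b_n=\sqrt n/\gamma$ if
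$\gamma>0$ and $b_n=n^{2/3}$ otherwise, and let $R=\floor{n^{1/10}}$. Take a path.
For $i\le R$, attach $\floor{\theta_ib_n}$ leaves to its $i$th inner vertex, and
attach $\floor{\abs\beta b_n/\sqrt R}$ leaves to each of the next $R$ inner
vertices. The number of leaves added is $\Oh(b_n\sqrt R)$, which is both $o(n)$ and
$o(b_n^2)$. So we can choose the length of the path to obtain a tree on $n$
vertices. This tree satisfies~\eqref{eq:random} with
$\alpha=\abs\theta^2+\abs\beta^2$. Hence $\sigma\sim b_n$, and
Theorem~\ref{thm:sparse} gives the limit $Z_\pi$.

Now assume (D). Replacing $\cW(u,v)$ by $\cW(2u\bmod1,\,2v\bmod1)$ preserves
regularity and the nonzero spectrum of $T$. It also ensures that
$\phi_0=\ind_{[0,1/2)}-\ind_{[1/2,1]}$ lies in the kernel of $T$. For
$\lambda_r\ne0$, choose orthonormal eigenfunctions $\phi_r$ with eigenvalues
$\kappa\lambda_r$. They have mean zero, since $T$ annihilates the constants. Apply
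Lemma~\ref{lem:construct} with $\eta=\kappa\theta$ and
\[
f=\kappa\Bigl(\beta_0^2+\sum_{r:\lambda_r=0}\beta_r^2\Bigr)^{1/2}\phi_0
+\kappa\sum_{r:\lambda_r\ne0}\beta_r\phi_r .
\]
For the resulting graphs,
$\sigma^2/n^2\to\kappa^2(\abs\theta^2+\abs\beta^2)+\frac12p(1-p)=\kappa^2$. Their
invariants therefore tend to those of $\pi$, and Theorem~\ref{thm:main} completes
the proof.
\end{proof}

\begin{remark}
The proof shows that squared bridges, or jumps of both signs, can appear only if
the density stays away from $0$ and $1$ and $\sum_i(d_i-\bar d)^2=\Oh(n^2)$. For a
simple example, take the complete bipartite graph with classes of sizes
$n/2\pm c\sqrt n+\Oh(1)$, and add one vertex adjacent to all others. Then
\[
\frac{K_{\floor{nt}}-\E K_{\floor{nt}}}n\xrightarrow{d}
\tfrac12\,tX_1(t)+c\,tB_1(t)-\tfrac14\bigl(B_1(t)^2-t(1-t)\bigr).
\]
On the other hand, Corollary~\ref{cor:gauss} shows that regular graphs of limiting
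density $p\in(0,1)$ have a Gaussian limit if and only if $\norm{A-pJ}=o(n)$, that
is, if and only if they are quasirandom. The limit is then $V$.
\end{remark}

\end{document}
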